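# Marginal likelihood and posterior behavior under overfitted location-scale normal mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a mixture is fitted with too many components, the posterior either empties the extra components or merges them with true ones. For strongly identifiable kernels, Rousseau and Mengersen (2011) showed that the switch occurs when the Dirichlet parameter equals half the dimension of the component parameter. Their theory excludes the normal kernel with unknown mean and variance, whose learning coefficient has also remained unknown. We solve both problems on the real line. We determine the log marginal likelihood up to a term bounded in probability, for every true order, fitted order and Dirichlet parameter. The critical value depends on the number $\ell$ of extra components. It equals $1, 7/8, 4/5, 3/4,\ldots$ and is asymptotic to $\sqrt{6/\ell}$. In dimension $D$, with unrestricted covariance matrices, we show that the boundary of the emptying range has order $\ell^{-1/(D+1)}$.

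## 1. Introduction

Let $\phi(x;\theta)$ be the normal density on $\mathbb R^D$ with parameter $\theta=(\mu,\Sigma)$, which has $d=D(D+3)/2$ free coordinates. A normal mixture of order $k$ has density
$$
f(x;G)=\sum_{j=1}^k p_j\,\phi(x;\theta_j),\qquad G=\sum_{j=1}^k p_j\{\theta_j\}.
$$
Bayesian analyses of this model usually give the weights a symmetric Dirichlet prior with parameter $\alpha$. Richardson and Green (1997) and Miller and Harrison (2018) also place a prior on $k$, so their inference is driven by marginal likelihoods. Van Havre et al. (2015) and Malsiner-Walli et al. (2016) choose $k$ too large on purpose and rely on the posterior to remove the surplus.

Suppose $x_1,\ldots,x_n$ is a random sample from a mixture $G_0$ of order $k_0\le k$, and put $\ell=k-k_0$. For a prior $\Pi$, let
$$
Z_n=\int\prod_{i=1}^n\frac{f(x_i;G)}{f(x_i;G_0)}\,\Pi(dG)
$$
be the marginal likelihood divided by the true likelihood. Singular learning theory (Watanabe, 2009) leads one to expect that
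$$
\log Z_n=-\lambda\log n+(\nu-1)\log\log n+O_p(1),\tag{1.1}
$$
where $\lambda$ is called the learning coefficient and $\nu$ its multiplicity. Two basic problems are to find $(\lambda,\nu)$ and to decide whether the $\ell$ extra weights vanish under the posterior.

Both problems have been studied for two decades. Yamazaki and Watanabe (2003) bounded $\lambda$ from above for general mixtures. Exact values were obtained by Aoyagi (2010) for univariate normal components with a known common variance, and by Watanabe and Watanabe (2022) for two-component multinomial mixtures. A minimization over an integer, similar to (2.1) below, already appears in Aoyagi's formula. For normal mixtures with unequal variances, the singular BIC of Drton and Plummer (2017) uses upper bounds in place of exact values. Rousseau and Mengersen (2011) proved that the extra weights vanish if $\alpha<d/2$ and that merging prevails if $\alpha>d/2$. They assume strong identifiability in the sense of Chen (1995), which the normal kernel violates because it solves the heat equation. Ho and Nguyen (2016) showed that estimation rates for this kernel are governed by a system of polynomial equations, and Zhang and Zhang (2026) resolved their conjecture on the solvability of that system. The marginal likelihood depends on the volume of the approximate solutions, which solvability does not determine. To our knowledge, neither $\lambda$ nor the critical value of $\alpha$ has been found for this kernel.

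Our starting point is the analysis of the EM-test by Chen, Li and Liu (2018). They express the likelihood through centered moments of the mixing distribution. When the derivatives of the kernel are collinear, they show that the degenerate direction is harmless if the mixture's moments cannot attain it. We carry this idea from second moments to moments of all orders, with components on arbitrarily different scales. The resulting statement, Lemma 3, is that the moment equations cannot degenerate at a point where they hold. It reduces the volume computation to a linear program in two variables.

Section 2 states the results and works out examples. Section 3 discusses the choice of $\alpha$. The conditions and all proofs are in the Appendix.

## 2. Main results

### 2.1 The critical value

For $\ell\ge1$, define
$$
\alpha_\ell=\min_{s\in\{3,4,\ldots\}}\left\{\frac3s+\frac{(s-2)(s-3)}{2s\ell}\right\}.\tag{2.1}
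$$
The minimizers are the integers $s$ with
$$
s(s-1)\le 6(\ell+1)\le s(s+1).\tag{2.2}
$$
Let $s_-$ be the smallest and $s_+$ the largest, so that $s_+-s_-\in\{0,1\}$. Since $s_+\ge4$, the sequence $\alpha_\ell$ is strictly decreasing. Put
$$
\psi_\ell=\ell\min(\alpha,\alpha_\ell),\qquad
\nu_\ell=\begin{cases}1,&\alpha<\alpha_\ell,\\ 2+s_+-s_-,&\alpha=\alpha_\ell,\\ 1+s_+-s_-,&\alpha>\alpha_\ell,\end{cases}
$$
with $\psi_0=0$ and $\nu_0=1$. For a displacement $\theta=(\mu,v)$ in mean and variance, write $|\theta|=\max(|\mu|,|v|^{1/2})$.

### 2.2 Asymptotic properties

Conditions B1, C1 and C2 are listed in the Appendix. They allow every true mixture and do not require a compactly supported prior. In particular, they cover the normal–inverse-gamma and normal–inverse-Wishart priors. Throughout, $k$ and $G_0$ are fixed as $n\to\infty$.

**Theorem 1.** *Let $D=1$, and assume Conditions B1, C1 and C2. Then (1.1) holds with*
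$$
\lambda=\frac{3k_0-1+\psi_\ell}{2},\qquad \nu=\nu_\ell .
$$
*Moreover, the prior probability that $\mathrm{KL}\{f(\cdot;G_0),f(\cdot;G)\}\le\epsilon^2$ has exact order $\epsilon^{2\lambda}\{\log(1/\epsilon)\}^{\nu-1}$ as $\epsilon\to0$.*

**Theorem 2.** *Assume the conditions of Theorem 1, let $\ell\ge1$, and let $K_n\to\infty$ arbitrarily slowly. The posterior probability of the following events tends to one in probability.*

*(i) If $\alpha<\alpha_\ell$, the $\ell$ smallest weights sum to at most $K_nn^{-1/2}$.*

*(ii) If $\alpha>\alpha_\ell$, all $k$ weights exceed $1/K_n$. All true components but one are each matched by a single fitted component, within Euclidean distance $K_nn^{-1/2}$. The other $\ell+1$ fitted components surround the remaining true component $z$, and for them*
$$
K_n^{-1}n^{-1/(2s_-)}\le\max_j|\theta_j-z|\le K_n\,n^{-1/(2s_+)} .
$$

The formula has a simple informal explanation. Let $\epsilon=n^{-1/2}$. Emptying $\ell$ components costs prior mass $\epsilon^{\alpha\ell}$. Placing them within distance $t=\epsilon^{1/s}$ of a true component costs $t^{3\ell}$ instead. The moments of orders $r=3,\ldots,s-1$ must then cancel, at a further cost of $\epsilon/t^r$ each. These cancellations are paid for once and shared by all $\ell$ components, so merging becomes more attractive as $\ell$ grows.

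**Theorem 3.** *Let $D\ge1$, and assume Conditions B1, C1 and C2.*

*(i) Suppose that, for some integer $u\ge1$,*
$$
\alpha<\frac1u\qquad\text{and}\qquad \alpha\ell<\binom{D+2u+1}{D}-(d+1).\tag{2.3}
$$
*Then (1.1) holds with $\lambda=\{k_0(d+1)-1+\alpha\ell\}/2$ and $\nu=1$, and the conclusion of Theorem 2(i) holds.*

*(ii) Let $B=(D+1)^2\{k_0+(\ell+1)^{D/(D+1)}\}$. For every $\alpha>0$, we have $\log Z_n\ge-B\log n+O_p(1)$. For every $\delta>0$, the posterior probability that more than $B/(\alpha\delta)$ weights lie below $n^{-\delta}$ tends to zero in probability.*

Take $u=\lceil\ell^{1/(D+1)}\rceil$ in (i). The extra components are then emptied whenever $\alpha\le c\,\ell^{-1/(D+1)}$, where $c>0$ depends only on $D$. By (ii), they are not emptied at rate $n^{-1/2}$ when $\alpha>2B/\ell$, and this bound has the same order in $\ell$. For $D\ge2$ we do not obtain the exact critical value, or the exact $\lambda$ outside the range (2.3).

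### 2.3 Examples

Table 1 lists some univariate values. The threshold $d/2=1$ of Rousseau and Mengersen is correct only for $\ell=1$.

**Table 1.** Critical values and minimizers for $D=1$.

| $\ell$ | 1 | 2 | 3 | 4 | 5 | 6 | 9 | 14 | 50 |
|---|---|---|---|---|---|---|---|---|---|
| $\alpha_\ell$ | 1 | 7/8 | 4/5 | 3/4 | 7/10 | 2/3 | 7/12 | 1/2 | 3/10 |
| $s$ | 3, 4 | 4 | 5 | 5, 6 | 6 | 6, 7 | 8 | 9, 10 | 17, 18 |

**Uniform prior.** Let $\alpha=1$. Up to factors $e^{O_p(1)}$, the Bayes factors of orders $k_0+1$, $k_0+2$ and $k_0+3$ against order $k_0$ are
$$
n^{-1/2}(\log n)^2,\qquad n^{-7/8},\qquad n^{-6/5}.
$$
For large $\ell$, the exponent of $1/n$ is asymptotic to $\sqrt{3\ell/2}$. The bound obtained by emptying components is $\ell/2$.

**Dirichlet(1/2) prior.** The posterior empties the extra components when $\ell\le13$. When $\ell\ge15$, it empties none of them.

## 3. Choice of the tuning parameter

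An analyst who overfits on purpose knows $k$ but not $k_0$. On the line, $\alpha<\alpha_{k-1}$ guarantees emptying for every $k_0$, and this bound cannot be raised. For $k=10$ it reads $\alpha<7/12$. In dimension $D$, taking $u=1$ in (2.3) gives the sufficient condition
$$
\alpha<1,\qquad \alpha(k-1)<D(D+1)(D+2)/6 .
$$
This justifies the very small values of $\alpha$ used in sparse finite mixtures. By Theorem 3(ii), no fixed positive $\alpha$ works for all $k$ in any dimension.

## Appendix

We use the following conditions.

**B1.** The observations are i.i.d. from $G_0=\sum_{i=1}^{k_0}w_i\{z_i\}$. The $w_i$ are positive, and the $z_i$ are distinct with positive definite covariance matrices.

**C1.** Under $\Pi$, the weights have the Dirichlet$(\alpha,\ldots,\alpha)$ distribution, with $\alpha>0$.

**C2.** Under $\Pi$, the $\theta_j$ are i.i.d. and independent of the weights. In a neighborhood of each $z_i$, their law has a Lebesgue density that is bounded above and away from zero.

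A displacement is a pair $\theta=(\mu,V)$ with $V$ symmetric, and we write $v$ for $V$ when $D=1$. Put
$$
|\theta|=\max_{\|e\|=1}\max\big(|e^\top\mu|,\,|e^\top Ve|^{1/2}\big),\qquad t\cdot\theta=(t\mu,t^2V).
$$
Define polynomials $H_\beta$ by
$$
\exp(\mu^\top y+y^\top Vy/2)=\sum_\beta H_\beta(\theta)\,y^\beta/\beta!.
$$
Then $H_\beta(t\cdot\theta)=t^{|\beta|}H_\beta(\theta)$. Both $H_\beta$ and $\phi(x;\cdot)$ satisfy the heat equation: the derivative in a covariance direction $V$ equals $\frac12\sum_{a,b}V_{ab}\partial_{\mu_a}\partial_{\mu_b}$. For every smooth solution $U$, Taylor's formula therefore gives
$$
U(z+\theta)=\sum_{|\beta|\le R}\frac{\partial_\mu^\beta U(z)}{\beta!}H_\beta(\theta)+O(|\theta|^{R+1}).\tag{A.1}
$$
We fix $R\ge k(2k+3)$. For Theorem 3(i) we also require $R\ge 2u+1$.

A *cluster* is a family $(p_j,\theta_j)_{j=0}^{\ell}$ of weights and displacements. In Lemmas 3–5, $\ell$ may be any integer from $0$ to $k-1$. The moments of a cluster are
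$$
m_\beta=\sum_jp_jH_\beta(\theta_j),\qquad \|m\|=\max_{1\le|\beta|\le R}|m_\beta|.
$$
Let $\mathcal V_\ell(\epsilon)$ be the measure, under $\prod_jp_j^{\alpha-1}dp_j\,d\theta_j$, of the set
$$
\big\{\,1/2\le p_0\le1,\quad 0<p_j\le1,\quad |\theta_j|\le1,\quad \|m\|\le\epsilon\,\big\}.\tag{A.2}
$$
Write $\Lambda=\log_2(1/\epsilon)$. Positive constants $c$ and $C$ may change from line to line and never depend on $\epsilon$ or $n$.

### Some lemmas

The first lemma uses Sturm's (1836) method of counting zeros under the heat flow. Kalai, Moitra and Valiant (2010) applied the same principle to normal mixtures.

**Lemma 1.** *Let $D=1$ and $P=\sum_{r=a}^b\xi_rH_r$, where $\xi_a\xi_b\ne0$. Let $\theta_1,\ldots,\theta_h$ be distinct nonzero points, with $h\ge1$.*

*(i) If $P=\partial_\mu P=0$ at these points, then $\lfloor b/2\rfloor-\lfloor a/2\rfloor\ge h$.*

*(ii) If also $\partial_\mu^2P=0$ at these points, then $b-a\ge2h$. When $a$ is odd and $b$ is even, $b-a\ge2h+1$.*

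*Proof.* For every $v$, the polynomial $P(\cdot,v)$ has degree $b$ and leading coefficient $\xi_b$. Let $N(v)$ be its number of real zeros, counted with multiplicity.

Suppose $\mu_0$ is a real zero of multiplicity $e$ at $v_0$. By (A.1),
$$
|\tau|^{-e/2}P(\mu_0+|\tau|^{1/2}y,\;v_0+\tau)
$$
converges to a nonzero multiple of $H_e(y,-1)$ as $\tau\uparrow0$, and of $H_e(y,1)$ as $\tau\downarrow0$. The Hermite polynomial $H_e(y,-1)$ has $e$ simple real zeros. Multiplying them by $\sqrt{-1}$ gives the zeros of $H_e(y,1)$. By Hurwitz's theorem and conjugate symmetry, the $e$ zeros near $\mu_0$ are all real just before $v_0$, and exactly $e-2\lfloor e/2\rfloor$ of them are real just after $v_0$. Nonreal zeros at $v_0$ stay nonreal nearby. Hence $N$ is nonincreasing, and a zero of multiplicity $e$ lowers it by $2\lfloor e/2\rfloor$.

Since $P(\mu,0)=\sum_r\xi_r\mu^r$, the origin has multiplicity $a$. Let $v^*$ be the largest $v$-coordinate among the origin and the $\theta_j$. Then
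$$
2h+2\lfloor a/2\rfloor\le b-N(v^*+),
$$
which proves (i).

Part (ii) follows from (i) unless $a$ is odd, $b$ is even, and equality holds in (i). In that case $N(v^*+)=0$ and no $\theta_j$ has multiplicity above 3. All $h+1$ points then have odd multiplicity. A real zero therefore survives just after $v^*$, which is a contradiction. ∎

**Lemma 2.** *Let $D=1$, let $\theta_1,\ldots,\theta_h$ be distinct nonzero points, and let $p_1,\ldots,p_h>0$. If $a$ is even, then $\sum_jp_jH_r(\theta_j)\neq0$ for some $r$ with $a\le r\le a+2h-1$.*

*Proof.* By Lemma 1(i), the map $P\mapsto(P(\theta_j),\partial_\mu P(\theta_j))_{j\le h}$ is injective on the span of $H_a,\ldots,H_{a+2h-1}$. By dimension it is onto $\mathbb R^{2h}$. Some $P$ in this span therefore equals 1 at every $\theta_j$, and $\sum_jp_jP(\theta_j)>0$. ∎

Lemma 2 is a solvability statement of the kind studied by Ho and Nguyen (2016) and Zhang and Zhang (2026). The next lemma is the main step. It plays the role of the nondegeneracy condition in the Newton polyhedron method of Varchenko (1976).

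Let $D=1$. Given scales $\bar p_j,\bar t_j\in(0,1]$, put
$$
S_r=\max_j\bar p_j\bar t_j^{\,r},\qquad 
\Phi_r(q,\eta)=S_r^{-1}\sum_{j=0}^\ell\bar p_jq_jH_r(\bar t_j\cdot\eta_j).
$$
We consider these functions on the compact set $\mathcal K=\{1/2\le q_j\le1,\ 1/2\le|\eta_j|\le1\text{ for all }j\}$. They are polynomials with coefficients bounded uniformly in the scales.

**Lemma 3.** *There is a $c>0$, independent of the scales, with the following properties.*

*(i) Let $1\le s\le R$. At every point of $\mathcal K$ where $\max_{r\le s}|\Phi_r|\le c$, we have $\|\nabla\sum_{r\le s}\xi_r\Phi_r\|\ge c$ for all unit vectors $\xi$.*

*(ii) We have $\max_{r\le R}|\Phi_r|\ge c$ everywhere on $\mathcal K$.*

*Proof.* Suppose (i) or (ii) fails, and take $s=R$ in the second case. Choose a sequence of counterexamples with $c\to0$. Pass to a subsequence along which the points converge, the vectors $\xi$ converge, and each ratio $\bar t_j/\bar t_{j'}$ converges in $[0,\infty]$.

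Put $j$ and $j'$ in the same group if this limit is finite and positive. Order the groups $g$ by increasing scale. Let $t_g$ and $\pi_g$ be the largest $\bar t_j$ and $\bar p_j$ in group $g$. Along a further subsequence, for $j\in g$,
$$
\bar t_j/t_g\to\tau_j>0,\qquad \bar p_j/\pi_g\to\omega_j\ge0,\qquad \pi_gt_g^r/S_r\to\gamma_{gr}\in[0,\infty).
$$
Then $\Phi_r$ and its derivatives converge to those of
$$
\sum_g\gamma_{gr}M_{gr},\qquad M_{gr}=\sum_{j\in g}\omega_jq_jH_r(\tau_j\cdot\eta_j).
$$
At the limit point, $\sum_g\gamma_{gr}M_{gr}=0$ for all $r\le s$. Let $h_g\ge1$ be the number of distinct points $\tau_j\cdot\eta_j$ with $j\in g$ and $\omega_j>0$. These points are nonzero.

The sets $I_g=\{r\le s:\gamma_{gr}>0\}$ cover $\{1,\ldots,s\}$. They are also ordered:
$$
g<g',\quad r\in I_g,\quad r'\in I_{g'}\quad\Longrightarrow\quad r\le r'.\tag{A.3}
$$
Indeed, if $r>r'$, then
$$
\frac{\pi_{g'}t_{g'}^r}{S_r}=\frac{\pi_gt_g^r}{S_r}\cdot\frac{\pi_{g'}t_{g'}^{r'}}{\pi_gt_g^{r'}}\cdot\Big(\frac{t_{g'}}{t_g}\Big)^{r-r'}\to\infty,
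$$
because the first two factors are bounded below. This contradicts $\gamma_{g'r}<\infty$. By (A.3), an integer $r$ strictly between two elements of $I_g$ belongs to $I_g$ and to no other set. Hence $M_{gr}=0$ for such $r$.

Consider (ii). There are at most $k$ groups, so some $I_g$ has at least $2k+3$ elements. Then $M_{gr}$ vanishes for $2k+1$ consecutive values of $r$. Since $h_g\le k$, this contradicts Lemma 2.

Consider (i). Put $P_g=\sum_r\xi_r\gamma_{gr}H_r$. The gradient of
$$
\sum_g\sum_{j\in g}\omega_jq_jP_g(\tau_j\cdot\eta_j)
$$
vanishes at the limit point. Thus $P_g$, $\partial_\mu P_g$ and $\partial_\mu^2P_g=2\partial_vP_g$ vanish at the $h_g$ points of group $g$.

Call $g$ active if $P_g\ne0$. Some group is active, since $\xi\neq0$. For an active $g$, let $a_g$ and $b_g$ be the lowest and highest indices occurring in $P_g$. Lemma 1(ii) gives $b_g-a_g\ge2h_g$, and we know that $M_{gr}=0$ for $a_g<r<b_g$. Lemma 2 now yields three facts.

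- If $a_g$ is even, then $M_{g,a_g}\ne0$. Otherwise the $2h_g$ moments starting at $a_g$ would vanish.
- If $a_g$ is odd, then $b_g$ is odd. Otherwise $b_g-a_g\ge2h_g+1$, and the $2h_g$ moments starting at $a_g+1$ would vanish.
- If $a_g$ is odd, then $M_{g,b_g}\ne0$. Otherwise the $2h_g$ moments starting at $a_g+1$ would again vanish.

Let $g$ be the lowest active group. Any group whose set contains $a_g$ is active, because $\xi_{a_g}\ne0$. By (A.3) and $a_g<b_g$, no higher group has $a_g$ in its set. Hence $M_{g,a_g}=0$, and $a_g$ is odd.

We may therefore take the highest active group $g$ for which $a_g$ is odd. Then $b_g$ is odd and $M_{g,b_g}\ne0$. The equation at $r=b_g$ forces $b_g\in I_{g'}$ for another group $g'$. This group is active, and (A.3) gives $g'>g$ and $a_{g'}=b_g$. So $a_{g'}$ is odd, contrary to the choice of $g$. ∎

Lemma 3(ii) implies, in every dimension, that
$$
\max_jp_j|\theta_j|^R\le C\|m\|\qquad\text{if }0\le p_j\le1\text{ and }|\theta_j|\le1.\tag{A.4}
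$$
For $D=1$, discard the terms with $p_j|\theta_j|=0$, take $\bar p_j=p_j$ and $\bar t_j=|\theta_j|$, and use $S_r\ge S_R$. For general $D$, apply this to the displacements $(e^\top\mu_j,e^\top V_je)$ for each unit vector $e$. Their moments are bounded linear combinations of the $m_\beta$.

For $\ell\ge1$, let $\mathcal T\subset\mathbb R^2$ be the convex hull of the following points: $(1,0)$ if $\alpha\le\alpha_\ell$, and $(0,1/s_-)$ and $(0,1/s_+)$ if $\alpha\ge\alpha_\ell$. Its dimension is $\nu_\ell-1$.

**Lemma 4.** *Let $D=1$. As $\epsilon\to0$,*
$$
\mathcal V_\ell(\epsilon)\asymp\epsilon^{2+\psi_\ell}\Lambda^{\nu_\ell-1}.
$$
*Consider the part of (A.2) where, for some $j\ge1$, the point $(-\log_2p_j,-\log_2|\theta_j|)$ lies farther than $K$ from $\Lambda\mathcal T$. Its measure is at most $C2^{-cK}\mathcal V_\ell(\epsilon)$.*

*Proof.* The case $\ell=0$ is immediate from $H_1=\mu$ and $H_2=\mu^2+v$. Let $\ell\ge1$.

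*Step 1: one box.* Up to a null set, (A.2) is covered by the boxes
$$
\bar p_j/2\le p_j\le\bar p_j,\qquad \bar t_j/2\le|\theta_j|\le\bar t_j,
$$
with dyadic scales and $\bar p_0=1$. Rescaling maps a box onto $\mathcal K$, and $m_r=S_r\Phi_r$.

Let $s\le R$ be the largest index with $\epsilon/S_s\le c$, or $s=0$ if there is none. Since $S_r$ is nonincreasing, the constraints imply $|\Phi_r|\le\epsilon/S_r\le c$ for $r\le s$. Cover $\mathcal K$ by a fixed finite family of small cubes. On each cube that meets the constrained set, Lemma 3(i) and the uniform bound on second derivatives allow us to complete $(\Phi_1,\ldots,\Phi_s)$ to a uniformly bi-Lipschitz coordinate system. The box therefore contributes at most
$$
C\prod_{j=0}^\ell\bar p_j^{\,\alpha}\bar t_j^{\,3}\ \prod_{r=1}^R\min(1,\epsilon/S_r).\tag{A.5}
$$

*Step 2: the leading component.* Put $S_r'=\max_{j\ge1}\bar p_j\bar t_j^{\,r}$, and note that $(S_1')^2\le S_2'$. The constraints on $m_1$ and $m_2$ force $\bar t_0^{\,2}\le C(S_2'+\epsilon)$. Also,
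$$
\bar t_0^{\,3}\min(1,\epsilon/S_1)\min(1,\epsilon/S_2)\le\frac{2\epsilon^2\,\bar t_0^{\,2}}{S_2'+\epsilon}.
$$
The sum of the right side over the admissible $\bar t_0$ is at most $C\epsilon^2$.

Write $\bar p_j=\epsilon^{a_j}$ and $\bar t_j=\epsilon^{b_j}$ for $j\ge1$. Summing (A.5) gives
$$
\mathcal V_\ell(\epsilon)\le C\epsilon^2\sum_{x\in\mathbb N^{2\ell}}\epsilon^{\mathcal F(x/\Lambda)},\tag{A.6}
$$
where $\mathbb N$ includes zero and
$$
\mathcal F\big((a_j,b_j)_j\big)=\sum_{j=1}^\ell(\alpha a_j+3b_j)+\sum_{r=3}^R\max_{1\le j\le\ell}(1-a_j-rb_j)_+ .
$$

*Step 3: the linear program.* On the quadrant $a,b\ge0$, let
$$
F(a,b)=\ell(\alpha a+3b)+\sum_{r=3}^R(1-a-rb)_+ .
$$
This function is convex, piecewise linear and tends to infinity. Its cells of linearity have vertices $(1,0)$, $(0,0)$ and $(0,1/s)$ for $3\le s\le R$. The values there are
$$
\ell\alpha,\qquad R-2,\qquad \frac{3\ell}{s}+\frac{(s-2)(s-3)}{2s}.
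$$
Since $R-2>\ell=F(0,1/3)$ and $s_+\le R$, the minimum of $F$ is $\psi_\ell$, and the set of minimizers is $\mathcal T$.

Now $\mathcal F\ge\ell^{-1}\sum_jF(a_j,b_j)$, with equality exactly when each $(1-a_j-rb_j)_+$ is independent of $j$. If $\ell\ge2$, then $s_-\ge4$, so $a+4b\le1$ on $\mathcal T$. The terms with $r=3$ and $r=4$ then determine $(a,b)$. For every $\ell\ge1$, it follows that $\min\mathcal F=\psi_\ell$ and that the set $\mathcal M$ of minimizers is the diagonal copy of $\mathcal T$.

A convex piecewise linear function on a polyhedron exceeds its minimum by at least a constant times the distance to its minimizers (Hoffman, 1952). Therefore
$$
\epsilon^{\mathcal F(x/\Lambda)}\le\epsilon^{\psi_\ell}\,2^{-c\,\mathrm{dist}(x,\Lambda\mathcal M)}.
$$
The sum of the last factor over $x$ is $O(\Lambda^{\nu_\ell-1})$. Restricted to distances above $K$, it is $O(2^{-c'K}\Lambda^{\nu_\ell-1})$ for some $c'>0$. This proves the upper bound. The last assertion will follow once we have the lower bound.

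*Step 4: the lower bound.* We first find positive $q_j$ and nonzero $\eta_j$, $1\le j\le\ell$, at which the functions
$$
M_r=\sum_{j=1}^\ell q_jH_r(\eta_j),\qquad 3\le r<s_+,
$$
vanish and have independent gradients. For $\ell=1$ we have $s_+=4$, and $q_1=1$, $\eta_1=(0,1)$ will do. For $\ell\ge2$, (2.2) gives $s_+\le2\ell$. Take $\eta_j=(y_j,-1)$, where $y_j$ and $q_j$ are the nodes and weights of the $\ell$-point Gauss–Hermite rule. Then $M_r=0$ for $1\le r<2\ell$. The gradients are independent because no nonzero polynomial of degree below $2\ell$ has $\ell$ double zeros.

Let $(q,\eta)$ vary near this point. For small dyadic $p$ and $t$, put $p_j=pq_j$ and $\theta_j=t\cdot\eta_j$. For each $p_0\in[1/2,1]$, solve $m_1=m_2=0$ for $\theta_0$. The solution has $\mu_0=O(pt)$ and $v_0=O(pt^2)$. For $r\ge3$, it follows that
$$
m_r/(pt^r)=M_r+O(p)
$$
in the $C^1$ norm with respect to $(q,\eta)$. By the implicit function theorem, the inequalities $|m_r|\le\epsilon$, $3\le r<s_+$, hold on a set of $(q,\eta)$ of measure at least $c\prod_{3\le r<s_+}\min\{1,\epsilon/(pt^r)\}$. If $pt^{s_+}\le C\epsilon$, the higher moments are $O(\epsilon)$ as well. Moving $\theta_0$ within a Euclidean ball of radius $\epsilon$ changes each moment by $O(\epsilon)$.

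Choose $(-\log_2p,-\log_2t)$ within a bounded distance of $\Lambda\mathcal T$, with $p$ and $t$ below a small constant. Then $pt^{s_+}\le C\epsilon$, and the set just constructed contributes at least $c\,\epsilon^{2+\psi_\ell}$ to $\mathcal V_\ell(C\epsilon)$. There are at least $c\Lambda^{\nu_\ell-1}$ such pairs $(p,t)$, and the corresponding sets have bounded overlap. ∎

**Lemma 5.** *Let $D\ge1$ and $\epsilon\to0$.*

*(i) Under (2.3), $\mathcal V_\ell(\epsilon)\asymp\epsilon^{d+\alpha\ell}$. The part of (A.2) where $p_j>K\epsilon$ for some $j\ge1$ has measure at most $CK^{-c}\mathcal V_\ell(\epsilon)$.*

*(ii) For every $\alpha>0$, $\mathcal V_\ell(\epsilon)\ge c\,\epsilon^{A}$, where $A=2(D+1)^2(\ell+1)^{D/(D+1)}$.*

*Proof.* (i) For the lower bound, take $p_j\le c\epsilon$ for $j\ge1$, and take $\theta_0$ in a Euclidean ball of radius $c\epsilon$.

For the upper bound, we allow the density $p_j^{\alpha^{(j)}-1}$ for each $j\ge1$. Let $N=\binom{D+2u+1}{D}$, and assume that $0<\alpha^{(j)}<1/u$ and $\bar\alpha=\sum_{j\ge1}\alpha^{(j)}<N-d-1$. We show that (A.2) then has measure $O(\epsilon^{d+\bar\alpha})$. Raising one exponent slightly above $\alpha$ and using Markov's inequality gives the second assertion.

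Let $w(\theta)=(H_\beta(\theta))_{|\beta|\le2u+1}\in\mathbb R^N$. By the generating function, $w(\theta+\eta)$ is a linear image of $w(\theta)$, with coefficients polynomial in $\eta$. On (A.2) we thus have
$$
\Big\|\sum_{j=0}^\ell p_jw(\theta_j+\eta)-q\,w(\eta)\Big\|\le C\epsilon
$$
whenever $|\eta|\le1$ and $|q-\sum_jp_j|\le\epsilon$.

Define measures on $\mathbb R^N$ as images under $(p,\theta)\mapsto pw(\theta)$. Let $\sigma_j$ be the image of $p^{\alpha^{(j)}-1}e^{-p}dp\,d\theta$ on $(0,\infty)\times\{|\theta|\le2\}$. Let $\tau$ be the image of Lebesgue measure on $[1/4,k+1]\times\{|\theta|\le2\}$, and let $\check\tau$ be its reflection through the origin. Integrating over $(q,\eta)$ shows that the measure of (A.2) is at most
$$
\frac C\epsilon\,(\tau*\check\tau*\sigma_1*\cdots*\sigma_\ell)\{\|x\|\le C\epsilon\}
\le C\epsilon^{N-1}\int e^{-\epsilon^2\|\xi\|^2}|\hat\tau(\xi)|^2\prod_{j=1}^\ell|\hat\sigma_j(\xi)|\,d\xi .\tag{A.7}
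$$
The last step majorizes the indicator by a Gaussian and applies Fourier inversion.

Put $P=\xi^\top w$. Integration over $p$ gives $|\hat\sigma_j(\xi)|\le C\int(1+|P|)^{-\alpha^{(j)}}d\theta$. We claim that
$$
|\hat\sigma_j(\xi)|\le C(1+\|\xi\|)^{-\alpha^{(j)}}.\tag{A.8}
$$
For fixed $\mu$, the function $P$ is a polynomial of degree at most $u$ in $V$. By the heat equation, its norm is comparable to
$$
E(\mu)=\max_{|\beta|\text{ even}}|\partial_\mu^\beta P(\mu,0)|.
$$
For a nonzero polynomial $Q$ of degree at most $u$ on a convex body, the set $\{|Q|\le\delta\sup|Q|\}$ has measure at most $C\delta^{1/u}$ (Brudnyi and Ganzburg, 1973). Hence $\int|P|^{-\alpha^{(j)}}dV\le CE(\mu)^{-\alpha^{(j)}}$.

Suppose $E(\mu)\le\delta\|\xi\|$ with $\delta$ small. Some odd-order derivative of $P(\cdot,0)$ at $\mu$ then has absolute value at least $c\|\xi\|$. It is a first partial derivative of an even-order one, which has absolute value at most $\delta\|\xi\|$. On each line in that coordinate direction, these two inequalities define boundedly many intervals, each of length $O(\delta)$. So $\{E\le\delta\|\xi\|\}$ has measure $O(\delta)$. Since $\alpha^{(j)}<1$, this proves (A.8).

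Next,
$$
e^{-\epsilon^2\|\xi\|^2}(1+\|\xi\|)^{-\bar\alpha}\le C\sum_\delta\delta^{\bar\alpha}e^{-\delta^2\|\xi\|^2},
$$
where $\delta$ runs over the numbers $2^i\epsilon\le1$ with $i\ge0$. The coordinates of $pw(\theta)$ of order at most two determine $(p,\theta)$ in a Lipschitz way on the domain of $\tau$. Thus $\tau$ gives mass $O(\delta^{d+1})$ to every ball of radius $\delta$, and
$$
\int e^{-\delta^2\|\xi\|^2}|\hat\tau(\xi)|^2d\xi
=C\delta^{-N}\iint e^{-\|x-y\|^2/(4\delta^2)}\tau(dx)\tau(dy)\le C\delta^{d+1-N}.
$$
Consequently, (A.7) is at most $C\epsilon^{N-1}\sum_\delta\delta^{\bar\alpha+d+1-N}\le C\epsilon^{d+\bar\alpha}$.

(ii) Let $s=\lfloor(\ell+1)^{1/(D+1)}\rfloor$ and $t=\epsilon^{1/s}$. Take the product Gauss–Hermite rule with $s^D$ nodes $y_j$, and split nodes until there are $\ell+1$ of them. Rescale the weights so that the largest, labeled $p_0$, equals $3/4$. At $\eta_j=(y_j,-I)$, the linear map
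$$
p\mapsto\Big(\sum_jp_jH_\beta(\eta_j)\Big)_{1\le|\beta|<s}
$$
vanishes at these weights. It is onto, because no nonzero polynomial of degree below $s$ vanishes on the grid.

For all $\eta_j$ in small fixed neighborhoods, this map therefore has norm at most $\epsilon$ on a set of weights of measure at least $c\,\epsilon^{s^D}$. Put $\theta_j=t\cdot\eta_j$. Moments of order at least $s$ are $O(t^s)=O(\epsilon)$, and each $\theta_j$ ranges over a set of volume $ct^{D(D+2)}$. The total exponent is $s^D+(\ell+1)D(D+2)/s\le A$. ∎

We now relate moments to densities. Consider a partition $J_0,J_1,\ldots,J_{k_0}$ of $\{1,\ldots,k\}$, with empty parts allowed. Let $m^{(i)}$ denote the moments of $(p_j,\theta_j-z_i)_{j\in J_i}$, and put
$$
\Delta(G)=\sum_{j\in J_0}p_j+\sum_{i=1}^{k_0}\Big\{\Big|\sum_{j\in J_i}p_j-w_i\Big|+\|m^{(i)}\|\Big\}.
$$
Fix a sufficiently small $\delta_0>0$. We say that $G$ is *adapted* to the partition if $|\theta_j-z_i|\le\delta_0$ for all $i\ge1$ and $j\in J_i$. Write $\mathrm{KL}(G)=\mathrm{KL}\{f(\cdot;G_0),f(\cdot;G)\}$.

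**Lemma 6.** *(i) There is a finite family of bounded functions $g$ with the following property. Put*
$$
\rho(G)=\max_g\Big|\int g(x)\{f(x;G)-f(x;G_0)\}dx\Big|.
$$
*Then every $G$ is adapted to a partition for which $\Delta(G)\le C\rho(G)$.*

*(ii) If $G$ is adapted to a partition with $J_0=\emptyset$, and $\Delta(G)$ is small, then $\mathrm{KL}(G)\le C\Delta(G)^2$.*

*Proof.* (i) Add the singular covariance matrices to the space of component parameters, and take its one-point compactification. For $g$ a Schwartz function or a constant, $U_g(\theta)=\mathbb E\,g(X)$ with $X\sim N(\mu,\Sigma)$ extends continuously to this compact space. By compactness, it suffices to find a suitable finite family on a neighborhood of each parameter point $(p_j^*,\theta_j^*)_{j\le k}$.

List the distinct $\theta_j^*$ that are not true atoms as $z_i$, $i>k_0$. Let $J_i=\{j:\theta_j^*=z_i\}$, and let $J_0$ be the union of the $J_i$ with $i>k_0$. Put $m_0^{(i)}=\sum_{j\in J_i}p_j-w_i$, where $w_i=0$ for $i>k_0$. By (A.1), (A.4) and continuity,
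$$
\int g\{f(\cdot;G)-f(\cdot;G_0)\}
=\sum_{i\le k_0}\sum_{|\beta|\le R}\frac{\partial_\mu^\beta U_g(z_i)}{\beta!}m_\beta^{(i)}
+\sum_{i>k_0}U_g(z_i)m_0^{(i)}+o(1)\Delta(G).
$$
Here $o(1)$ tends to zero as the neighborhood shrinks.

The functionals of $g$ that appear as coefficients are linearly independent. Those at finite points have Fourier transforms proportional to $\xi^\beta\exp(\sqrt{-1}\,\mu_i^\top\xi-\xi^\top\Sigma_i\xi/2)$, and exponentials of distinct polynomials without constant term are linearly independent over the polynomials. The functional at infinity vanishes on Schwartz functions but not on constants. Choose functions $g$ dual to these functionals. Then $\Delta\le C\rho+o(1)\Delta$, which proves the claim on a small neighborhood.

(ii) Let $\theta_{(i)}$ be the heaviest component in $J_i$. Its weight is at least $w_i/(2k)$, so
$$
\mathrm{KL}(G)\le\int\frac{\{f(\cdot;G)-f(\cdot;G_0)\}^2}{f(\cdot;G)}
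\le C\sum_i\int\frac{\{\sum_{j\in J_i}p_j\phi(\cdot;\theta_j)-w_i\phi(\cdot;z_i)\}^2}{\phi(\cdot;\theta_{(i)})}.
$$
For small $\delta_0$, the derivatives of $\theta\mapsto\phi(\cdot;\theta)$ of any fixed order are bounded in $L^2\{dx/\phi(x;\theta_{(i)})\}$, uniformly over the relevant parameters. Apply (A.1) in that norm, and bound the remainder by (A.4). ∎

The last lemma follows the testing argument of Ghosal, Ghosh and van der Vaart (2000). Let $\mathsf v(\epsilon)=\epsilon^{2\lambda}\Lambda^{\nu-1}$ for some $\lambda>0$ and $\nu\ge1$, and put $\mathsf v_n=\mathsf v(n^{-1/2})$. Write $\Pi_n$ for the posterior.

**Lemma 7.** *(i) Suppose $\Pi(\mathrm{KL}\le\epsilon^2)\ge c\,\mathsf v(\epsilon)$ for small $\epsilon$. Then $\mathsf v_n/Z_n=O_p(1)$, and $\Pi_n(E_n)=O_p\{\Pi(E_n)/\mathsf v_n\}$ for any nonrandom sets $E_n$.*

*(ii) Suppose also that $\Pi(\rho\le\epsilon)\le C\mathsf v(\epsilon)$ for small $\epsilon$. Then $Z_n=O_p(\mathsf v_n)$, and $\Pi_n(\rho>y_nn^{-1/2})\to0$ in probability whenever $y_n\to\infty$.*

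*Proof.* Let $L_n(G)$ be the integrand of $Z_n$, so that $\mathbb EL_n(G)=1$.

(i) Let $Y$ be the average of $\log L_n$ under the prior conditioned on $\{\mathrm{KL}\le1/n\}$. Jensen's inequality gives $Z_n\ge c\,\mathsf v_ne^Y$ and $\mathbb Ee^Y\le1$. Also, $\mathbb EY\ge-1$. Thus $\mathbb E|Y|\le3$, which proves the first claim. The second follows from $\mathbb E\int_{E_n}L_n\,d\Pi=\Pi(E_n)$.

(ii) Let $A_n$ be the event that the sample mean of each $g$ in Lemma 6 is within $Mn^{-1/2}$ of its mean under $G_0$. Its complement has probability at most $C/M^2$. By Hoeffding's inequality, $A_n$ has probability at most $C_M\exp\{-cn\rho(G)^2\}$ under $G$. Hence, for any set $E$,
$$
\mathbb E\Big\{1_{A_n}\int_EL_n\,d\Pi\Big\}\le C_M\int_Ee^{-cn\rho^2}d\Pi .
$$
Split the integral into dyadic shells in $n^{1/2}\rho$. It is $O(\mathsf v_n)$ for the whole space and $o(\mathsf v_n)$ for $E=\{\rho>y_nn^{-1/2}\}$. Apply Markov's inequality and part (i), and let $M\to\infty$. ∎

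### Proof of Theorem 1

We first give a volume formula valid in every dimension. Fix a partition. If some $J_i$ with $i\ge1$ is empty, then $\Delta\ge w_i$, and the partition plays no role for small $\epsilon$. Otherwise write $|J_0|=\ell_0$ and $|J_i|=\ell_i+1$ for $i\ge1$, so that $\sum_{i\ge0}\ell_i=\ell$.

Under the Dirichlet prior, the total weights of the parts and the proportions within each part are independent Dirichlet vectors. The constraints that $\Delta\le\epsilon$ places on the totals have probability of order $\epsilon^{k_0-1+\alpha\ell_0}$.

Within $J_i$, label the heaviest component by $0$. The moments are linear in the weights, and $\prod_jp_j^{\alpha-1}dp_j$ factors into a radial measure and the Dirichlet law. Passing between proportions and the weights of (A.2) therefore changes only constants. Dilation by $\delta_0$ also changes only constants. Using C2, we conclude that $\Pi(G\text{ is adapted},\ \Delta\le\epsilon)$ is bounded above and below by constant multiples of
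$$
\epsilon^{k_0-1+\alpha\ell_0}\prod_{i=1}^{k_0}\mathcal V_{\ell_i}(C'\epsilon),\tag{A.9}
$$
with different constants $C'$ in the two bounds.

Now let $D=1$. By Lemma 4, the power of $\epsilon$ in (A.9) is
$$
3k_0-1+\alpha\ell_0+\sum_{i\ge1}\psi_{\ell_i}.
$$
If $\ell_i=\ell$ for some $i\ge1$, then (A.9) has order $\mathsf v(\epsilon)=\epsilon^{2\lambda}\Lambda^{\nu_\ell-1}$, with $\lambda$ as in the theorem.

Suppose instead that $\ell_i<\ell$ for all $i\ge1$. Then $\alpha_{\ell_i}>\alpha_\ell$ whenever $\ell_i\ge1$. If $\alpha>\alpha_\ell$, the power of $\epsilon$ is strictly greater than $2\lambda$. If $\alpha\le\alpha_\ell$, it equals $2\lambda$ and every $\nu_{\ell_i}$ equals 1. In all cases, (A.9) is $O\{\mathsf v(\epsilon)\}$.

Lemma 6(i) now gives $\Pi(\rho\le\epsilon)\le C\mathsf v(\epsilon)$. Lemma 6(ii), for a partition with $\ell_1=\ell$, gives $\Pi(\mathrm{KL}\le\epsilon^2)\ge c\,\mathsf v(\epsilon)$. Lemma 7 yields (1.1). Pinsker's inequality gives $\rho\le C\,\mathrm{KL}^{1/2}$, which completes the assertion about prior probability. ∎

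### Proof of Theorem 2

We may assume $K_n\le\log n$. Put $\epsilon=n^{-1/2}\log K_n$. By Lemma 7(ii), it is enough to consider $\{\rho\le\epsilon\}$. Each $G$ in this set is adapted to a partition with $\Delta\le C\epsilon$.

Apply the last assertion of Lemma 4 to each cluster, with $K=c'\log K_n$ for a small $c'>0$. The exceptional parts have prior probability at most
$$
CK_n^{-c}\,\mathsf v(\epsilon)\le CK_n^{-c}(\log K_n)^{2\lambda}\mathsf v_n=o(\mathsf v_n).
$$
By Lemma 7(i), they are negligible under the posterior.

(i) If $\alpha<\alpha_\ell$, then $\mathcal T=\{(1,0)\}$ for every cluster with $\ell_i\ge1$. Outside the exceptional parts, each weight in a cluster other than the heaviest is at most $C2^K\epsilon$. The weights in $J_0$ sum to at most $C\epsilon$. These are $\ell$ weights in all, and their sum is at most $K_nn^{-1/2}$ for large $n$.

(ii) If $\alpha>\alpha_\ell$, the partitions with $\ell_i<\ell$ for all $i\ge1$ contribute less by a positive power of $\epsilon$, so they are negligible. In each remaining partition, one cluster has $\ell+1$ members, and for it
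$$
\mathcal T=\{0\}\times[1/s_+,\,1/s_-].
$$
Outside the exceptional part, its weights are at least $c2^{-K}$. Its displacements, other than that of the heaviest component, have size between $c2^{-K}\epsilon^{1/s_-}$ and $C2^K\epsilon^{1/s_+}$. Step 2 of Lemma 4 gives the same upper bound for the heaviest component. Every other cluster has one member, and $\Delta\le C\epsilon$ places its weight and parameter within $C\epsilon$ of the true values. The claim follows for small $c'$. ∎

### Proof of Theorem 3

(i) Condition (2.3) remains true when $\ell$ is decreased. By Lemma 5(i), expression (A.9) has order $\epsilon^{k_0(d+1)-1+\alpha\ell}$ for every partition with no empty $J_i$, $i\ge1$. Lemmas 6 and 7 give (1.1) with $\nu=1$. The statement about weights follows as in Theorem 2(i), using the last assertion of Lemma 5(i).

(ii) Use a partition with $\ell_1=\ell$. We have $\mathcal V_0(\epsilon)\asymp\epsilon^d$ and $d+1\le2(D+1)^2$. Thus (A.9), Lemma 5(ii) and Lemma 6(ii) give
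$$
\Pi(\mathrm{KL}\le\epsilon^2)\ge c\,\epsilon^{(k_0-1)(d+1)+A}\ge c\,\epsilon^{2B}.
$$
Lemma 7(i) gives the bound on $Z_n$. The prior probability that at least $j$ weights lie below $n^{-\delta}$ is $O(n^{-j\alpha\delta})$. By Lemma 7(i), its posterior probability is $O_p(n^{B-j\alpha\delta})$, which tends to zero when $j>B/(\alpha\delta)$. ∎
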